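# On the size of the σ background and its determination in B → 3π

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the non-pole background of the σ meson without a model for the ππ interaction. In scattering, unitarity and the pole position alone force a background of at least 39% of the amplitude somewhere below 0.8 GeV, whatever the residue. In production we find the range of backgrounds allowed by Watson's theorem, which is the same with and without an Adler zero. The background in heavy meson decays must therefore be measured, and we prove that it can be. For almost every amplitude with waves up to any fixed spin, the Dalitz plot determines the amplitude up to a constant phase and complex conjugation, with all line shapes unknown. As a consequence, the time-dependent $B^0\to\pi^+\pi^-\pi^0$ plot generically fixes the angle α with no parameterization of the ρ, the σ or their backgrounds.

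## 1 Introduction

The CKM angle α can be obtained from $B^0\to\pi^+\pi^-\pi^0$ by combining isospin with the interference of three ρ bands of known shape [1]. After the σ was seen in $D^+\to3\pi$ [2], its effect on this analysis was studied with a Breit–Wigner form in ref. [3] and with the scalar form factor in ref. [4].

Oller [5] then separated pole and background by a Laurent expansion of chiral unitary amplitudes. He found a large background in scattering and attributed it to the Adler zero. He suggested that the pole may dominate in $D$ and $B$ decays, where that zero is absent, but left the role of the background in those decays open. The idea was developed in refs. [6]. The pole has since been located precisely [7]. Its relation to the background has been studied with a constant background phase in refs. [8] and with unitary parameterizations in ref. [9].

On the experimental side, the determinations of α use fixed line shapes [10], and a recent dispersive treatment of $B$ decays takes the ππ interaction as input [11]. The S-wave can be extracted bin by bin against parameterized reference waves [12]. The closest work to ours is ref. [13], where the S- and P-waves are freed together. It classifies the *zero modes*, which change the waves but not the total amplitude, and tests the fits on simulated data. We know of no proof that the total amplitude is itself fixed by its modulus.

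Section 2 replaces the model estimates of ref. [5] by general bounds. Section 3 proves the missing uniqueness theorem, which is our main result. Section 4 applies it to α.

## 2 Pole and Background

We work in a window $W=[s_0,s_2]$, with $s_0=4m_\pi^2$, where ππ scattering is taken to be elastic. Let $s_\sigma$ be the second-sheet pole, with $\mathrm{Im}\,s_\sigma<0$, and let $\theta(s)=-\arg(s_\sigma-s)\in(0,\pi)$. Any pole term can be written as

$$P(s)=\frac{r}{s_\sigma-s}=x\sin\theta\;e^{i(\theta+\varphi)},\qquad x>0. \tag{1}$$

As in ref. [5], the background of an amplitude $f$ is $f-P$. We measure its size by

$$\eta=\sup_W\,|f-P|/|f| .$$

Consider first the partial wave $f=e^{i\delta}\sin\delta/\kappa$, where $\kappa=\sqrt{1-s_0/s}$ and $f(s_0)=a$ is the scattering length. Choose any $s_1$ inside $W$, and for $k=1,2$ put

$$\mu_k=\kappa(s_k)\sin\theta(s_k),\qquad \Theta_k=\theta(s_k)-\theta(s_0),\qquad Z=\mu_1e^{i\Theta_2}-\mu_2e^{i\Theta_1}.$$

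**Theorem 1.** *For any residue and any phase shifts,*

$$\eta\ \ge\ \frac{|\mathrm{Im}\,Z|}{\sqrt{(\mathrm{Im}\,Z)^2+(\mu_1+\mu_2+|\mathrm{Re}\,Z|)^2}} . \tag{2}$$

*If $\eta<1$, one also has*

$$\sqrt{1-\eta^2}\,\sin\Theta_2\ \le\ \eta\,(1+|\cos\Theta_2|)+(1+\eta)\frac{|a|\,\mu_2}{\sin\theta(s_0)} . \tag{3}$$

*Proof.* We may assume $\eta<1$, so $f\neq0$ on $W$. Unitarity says $\mathrm{Im}(1/f)=-\kappa$, and hence

$$\eta\ge|P|\left|\frac1P-\frac1f\right|\ge\big|\,x\kappa\sin\theta-\sin(\theta+\varphi)\big| . \tag{4}$$

Let $\psi=\theta(s_0)+\varphi$. At $s_0,s_1,s_2$, eq. (4) reads

$$|\sin\psi|\le\eta,\qquad |x\mu_k-\sin(\Theta_k+\psi)|\le\eta .$$

Eliminating $x$ gives

$$\eta(\mu_1+\mu_2)\ge|\mathrm{Im}(e^{i\psi}Z)|\ge\sqrt{1-\eta^2}\,|\mathrm{Im}\,Z|-\eta\,|\mathrm{Re}\,Z| ,$$

which is eq. (2). For eq. (3), use the inequality at $s_2$ together with $x\sin\theta(s_0)=|P(s_0)|\le(1+\eta)|a|$. ∎

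| $\sqrt{s_\sigma}$ (MeV) | $\theta(s_0)$ | $\Theta_1$ | $\Theta_2$ | $\mu_1$ | $\mu_2$ | eq. (2) | eq. (3) |
|---|---|---|---|---|---|---|---|
| $441-272i$ [7] | 79.9° | 19.4° | 75.3° | 0.707 | 0.393 | 0.39 | 0.54 |
| $466-224i$ [5] | 66.9° | 21.2° | 89.3° | 0.716 | 0.378 | 0.37 | 0.62 |

*Table 1: Lower bounds on η at the central pole positions, for $\sqrt{s_1}=0.4$ GeV, $\sqrt{s_2}=0.8$ GeV and $a=0.22$ [14].*

Table 1 shows that σ pole dominance in scattering is impossible even without an Adler zero. Chiral symmetry enters only through the small value of $a$, which raises the bound from 0.39 to 0.54.

We turn to production amplitudes $F=p\,\Omega$ obeying Watson's theorem. Here $p$ is a real polynomial and Ω is the Omnès function, which has phase δ and no zeros on $W$, and a simple second-sheet pole at $s_\sigma$. Now η refers to $F$ and its own pole term. Let

$$\xi=\max_W(\theta-\delta)-\min_W(\theta-\delta),$$

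and assume $\xi<\pi$.

**Theorem 2.** *One always has $\eta\ge\sin(\xi/2)$. The values of η are dense in $[\sin(\xi/2),\infty)$, both when $p$ is required to vanish at a given $s_A<s_0$ and when it is required to have no zero in a given disc.*

*Proof.* If $\eta<1$, then $P/F$ stays in the disc of radius η around 1. Its argument, $\theta-\delta+\text{const}$, therefore varies by at most $2\arcsin\eta$. This gives the bound.

For the converse, choose $r$ so that $\chi=\theta+\varphi-\delta$ ranges over $[-\xi/2,\xi/2]$. Take as target $|F|=|P|/(y\cos\chi)$, with a constant $y\ge1$. For this target

$$|1-P/F|^2=\sin^2\chi+(y-1)^2\cos^2\chi ,$$

so η runs continuously from $\sin(\xi/2)$ to infinity as $y$ grows.

To approach the target, try $p=p_0e^{q}$ with $p_0=s-s_A$ or $p_0=1$. The residue prescribes a complex value $q(s_\sigma)$, and the target prescribes a real continuous function $q$ on $W$. Write

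$$q=q_0+(s-s_\sigma)(s-s_\sigma^*)\,q_1 ,$$

where $q_0$ is the real linear function with the prescribed value at $s_\sigma$. By Weierstrass's theorem, a real polynomial $q_1$ meets the condition on $W$ to any accuracy. Finally, replace $e^q$ by a Taylor polynomial of high order, which has no zeros in the given disc. ∎

The central phase shifts of ref. [14] and the pole of ref. [7] give $\theta-\delta=79.9^\circ$, $78.7^\circ$ and $72.9^\circ$ at threshold, at $m_K$ and at 0.8 GeV. This near constancy was noticed by Oller [6], and it suggests a minimum background of about 6%.

Pole dominance in decays is thus allowed, but it does not follow from the absence of zeros. It needs dynamical input, such as the slowly varying $p$ expected in ref. [5]. We now show that the decay data can replace that input.

## 3 The Dalitz Plot

Let $s,t,u$ be the squared two-pion masses, whose sum is fixed. For any $L\ge1$ consider the amplitudes

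$$A=\sum_{\ell=0}^{L}\Big[F_\ell(s)(t-u)^\ell+G_\ell(t)(s-u)^\ell\Big]+\sum_{\ell=0}^{L'}H_\ell(u)(s-t)^\ell , \tag{5}$$

where $F_\ell,G_\ell,H_\ell$ are **arbitrary continuous complex functions**. Isobar, K-matrix and Khuri–Treiman [15] amplitudes with spins up to $L$ have this form. We treat two cases:

- For $\pi^+\pi^-\pi^0$, we take $s=m_{+0}^2$, $t=m_{-0}^2$ and $L'=L$.
- For $\pi^+\pi^+\pi^-$, we take $G_\ell=F_\ell$, keep the like-sign pair in an S-wave ($L'=0$), and work in the half plot $s>t$.

Uniqueness cannot hold for every amplitude. In the first case, if only the $F_\ell$ are present, a factor $e^{i\phi(s)}$ is invisible. If $A=(s-z)A_1$, where $A_1$ has spins below $L$, one may replace $z$ by $z^*$, as in the ambiguities of refs. [16].

To say in what sense such cases are exceptional, fix any amplitude $A_0$ of the form (5). Add to each of its independent functions a background

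$$\gamma_1+\gamma_2x+\dots+\gamma_Nx^{N-1},\qquad N=100(L+1)+2, \tag{6}$$

where $x$ now denotes the argument of that function and each function has its own complex coefficients. Each polynomial may also be multiplied by a fixed continuous function without zeros, such as an Omnès function. Call the resulting amplitude $A$.

**Theorem 3.** *Let $D$ be any connected open region of the plot. For every $A_0$ and for all coefficients in eq. (6) outside a set of measure zero, the following holds. Any amplitude $A'$ of the form (5) with $|A'|=|A|$ on $D$ satisfies*

$$A'=e^{i\phi}A\quad\text{on }D\qquad\text{or}\qquad A'=e^{i\phi}A^*\quad\text{on }D, \tag{7}$$

*with a constant φ.*

The competitor $A'$ ranges over all of eq. (5). It need not share any pole with $A$, or obey unitarity or analyticity.

Phase retrieval theorems for generic measurements [17] do not apply here, because kinematics fixes the measurements. We borrow instead from the rigidity theory of bar frameworks. The use of stresses and tangent spaces follows refs. [18]. Lemma 1, and the idea of proving uniqueness from rigidity after a deletion, have analogues for graphs in refs. [19].

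**A finite problem.** Put $m=L+1$ and sample $(s,t)$ on a square lattice patch

$$E=\{(i,j)\in\mathbb Z^2:\ |i|,|j|\le25m\}.$$

Rows (fixed $i$), columns (fixed $j$) and diagonals (fixed $i+j$) are lines of constant $s$, $t$ and $u$. Let $V$ be the real span of the functions that vanish off one such line and are polynomial along it. The degree is at most $L$ for rows and columns, and at most $L'$ for diagonals. On $E$, eq. (5) says that $A=R+iJ$ with $R,J\in V$.

For $K\subset E$ define

$$T(K)=\{(Rv+Jw)|_K:\ v,w\in V\}.$$

Let $\mathcal X$ be the complex Zariski closure of the image of the map $(R,J)\mapsto R^2+J^2$. We call $A$ *generic* if the following conditions hold.

(a) Every $\dim T(K)$ takes its largest possible value, and $|A|^2$ is a smooth point of $\mathcal X$.

(b) For $n=m$ and $n=2m-1$, the $2n$ functions $j^kR$, $j^kJ$ with $0\le k<n$ are independent on any $2n$ points of a row. The same holds for columns, with $i$ in place of $j$.

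(c) $J$ has no zeros, and the values of $A$ at distinct points are never real multiples of each other. Moreover, $A_{ij}A_{i'j'}/(A_{ij'}A_{i'j})$ is not real for $i\ne i'$, $j\ne j'$.

Each condition fails only within a proper algebraic subset of $V^2$. For (a), rank drops are algebraic conditions, and the image of the map is dense in the irreducible variety $\mathcal X$. For (b), the values of $A$ on a row are arbitrary, and we may take $A=1$ on $n$ points and $A=i$ on the other $n$. For (c), the values at two points, or at the corners of a rectangle, are arbitrary because $L\ge1$.

A *stress* on $K$ is a vector orthogonal to $T(K)$. A *circuit* is a minimal set carrying a nonzero stress. That stress is unique up to scale and has no zeros on the circuit. By (a), whether a set is a circuit depends only on maximal ranks. This property is therefore the same for all generic $A$, and it is preserved by translations and by $i\leftrightarrow j$.

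From now on $A$ is generic. Wherever $v,w\in V$ obey $Rv+Jw=0$, we write $(v,w)=h\,(J,-R)$. Thus $h$ is a local phase rotation that the density does not detect at first order.

**Lemma 1.** *If $Rv+Jw=0$ on a circuit $C$, then $h$ is constant on $C$.*

*Proof.* Let ω be the stress on $C$, and take $g\in V$. Replacing $R$ by $R+\epsilon g$ cannot raise $\dim T(C)$, so the perturbed pair has a unit stress $\omega_\epsilon$ on $C$. This stress is orthogonal to $(R+\epsilon g)v+Jw=\epsilon gv$.

As $\epsilon\to0$, a subsequence of $\omega_\epsilon$ tends to a nonzero multiple of ω. Hence $\sum_C\omega gv=0$. Perturbing $J$ gives $\sum_C\omega gw=0$ in the same way. These relations hold for all $g$, so $h\omega$ is a stress on $C$. It must then be proportional to ω. ∎

**Lemma 2.** *For some $d\in\{1,2,3\}$, depending only on $L$ and $L'$, there is a circuit $C$ that contains $(0,0)$ and $(0,d)$ and lies in $0\le i<8m$, $|j|<8m$.*

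*Proof.* A square $K$ of $8m\times8m$ points meets $32m-1$ lines. Hence

$$\dim T(K)\le2m(32m-1)<64m^2 ,$$

and $K$ contains a circuit. Take the row of smallest $i$ that meets this circuit. The stress restricted to that row is nonzero, and it is orthogonal to $j^kR$ and $j^kJ$ for $k<m$. By (b), the row contains at least $2m+1$ points of the circuit. Two of them lie at a distance $d\le(8m-1)/(2m)<4$. A translation brings them to $(0,0)$ and $(0,d)$. ∎

Call a point *coarse* if both of its coordinates are multiples of $d$. Let $S$ consist of the $4m+1$ coarse points with $i=0$ and $|j|\le2md$.

**Lemma 3.** *Suppose $Rv+Jw=0$ for $i>0$. After subtracting a constant multiple of $(J,-R)$ from $(v,w)$, both $v$ and $w$ are polynomials of degree less than $m$ on $S$.*

*Proof.* Consider the coarse points with $0<i\le15m$ and $|j|\le3md$. Any two neighbours in a row belong to a translate of $C$ contained in $i>0$. By Lemma 1, $h$ takes a single value $h_i$ on each of these rows.

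For $i\ge8m$, the points $(i,0)$ and $(i+d,0)$ belong to a translate of the transpose of $C$, again contained in $i>0$. So the $h_i$ with $8m\le i\le15m$ are all equal, and the subtraction makes them zero. Since $d\le3$, these include at least $2m$ consecutive coarse rows.

Let $X$ and $Y$ shift $i$ and $j$ by $d$. The operator

$$(Y-1)^m(X-1)^m(XY^{-1}-1)^m \tag{8}$$

annihilates $V$, since each factor annihilates one family of lines. It equals $(Y-1)^m$ plus a combination of terms $X^kY^l$ with $1\le k\le2m$ and $|l|\le m$.

Suppose that $v=w=0$ on the coarse rows $i+d,\dots,i+2md$ for $|j|\le3md$. Then eq. (8) gives $(Y-1)^mv=(Y-1)^mw=0$ on row $i$ for $|j|\le2md$. So $v$ and $w$ are polynomials of degree less than $m$ at these coarse points.

If $i>0$, the relation $Rv+Jw=0$ and condition (b) force these polynomials to vanish, so $h_i=0$. We can therefore descend row by row, and at $i=0$ we obtain the claim. ∎

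This proof uses only the region $0\le i\le23m$, $|j|\le17m$. It therefore applies within $E$ to the row $i=d$ as well, and to the columns $j=0$ and $j=d$.

We now identify $\mathbb C$ with $\mathbb R^2$, so that eq. (7) reads $A'=MA$ with $M\in O(2)$.

**Lemma 4.** *Let $A'=R'+iJ'$ with $R',J'\in V$ and $|A'|=|A|$ on $E$. Then $A'=MA$ on the cell $\{0,d\}^2$ for a single $M\in O(2)$.*

*Proof.* The differential of $R^2+J^2$ at $(R,J)$ has image $T(E)$. Its maximal rank equals $\dim\mathcal X$, so by (a) this image spans the tangent space of $\mathcal X$ at $|A|^2$. The differential at $(R',J')$ maps into the same tangent space. Hence

$$R'g,\ J'g\in T(E)\qquad\text{for all }g\in V. \tag{9}$$

Take $g$ supported on the row $i=0$, equal there first to $1$ and then to $j^{m-1}$. In both cases $R'g$ vanishes for $i>0$. Eq. (9) and Lemma 3 then give, on $S$,

$$R'=Rv_0+Jw_0,\qquad j^{m-1}R'=Rv_1+Jw_1 ,$$

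where all four polynomials have degree less than $m$. Condition (b) with $n=2m-1$ implies $j^{m-1}v_0=v_1$ and $j^{m-1}w_0=w_1$. So $v_0$ and $w_0$ are constants.

The same holds for $J'$, and thus $A'=M_0A$ on $S$ for a constant real matrix $M_0$. By (c), this matrix preserves the lengths of three pairwise non-parallel vectors, so it is orthogonal.

In this way we obtain orthogonal matrices $M_0,M_d$ for the two rows of the cell and $N_0,N_d$ for its two columns. At the four corners they satisfy

$$M_iA_{ij}=N_jA_{ij} .$$

Two elements of $O(2)$ with the same determinant are equal if they agree on one nonzero vector.

Suppose $\det M_0\ne\det M_d$. Then each $N_j$ equals one of $M_0,M_d$, so these two matrices agree at one corner in each column. By (c) they are equal, which is a contradiction. Hence $\det M_0=\det M_d$, and likewise $\det N_0=\det N_d$.

If the row and column determinants were opposite, $A_{ij}/A_{ij}^*$ would be a row factor times a column factor. The cross ratio in (c) would then be real. So all four determinants agree, and all four matrices coincide. ∎

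**Proof of Theorem 3.** Use the grids $2^{-n}\mathbb Z^2$ in the $(s,t)$ plane. To each grid cell attach the patch $E$, of spacing $2^{-n}/d$, that has this cell as $\{0,d\}^2$. Keep the countably many patches whose squares lie in $D$.

On a patch, $u$ takes $100m+1$ values, while $s$ and $t$ take $50m+1$ values each. In the case $G_\ell=F_\ell$, the values of $s$ and $t$ are disjoint, because the square lies in $s>t$. So each independent function is sampled at no more than $N$ points, and eq. (6) can interpolate arbitrary values there.

The coefficients therefore map affinely onto $V^2$. It follows that, outside a set of measure zero, $A$ is generic on all the patches at once.

Lemma 4 now gives one matrix $M$ for each cell. Cells sharing an edge have the same $M$, by (c). Any finite set of dyadic points of $D$ lies on a path in $D$, and for large $n$ every cell meeting that path has its patch in $D$. Two points with non-parallel values of $A$ fix $M$, so one $M$ serves for all dyadic points. Continuity extends the result to $D$. ∎

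Only finitely many values of the density are needed to fix $A$ at a given finite set of dyadic points. The result also depends continuously on those values. Indeed, amplitudes whose densities converge on the patches used are bounded in a finite-dimensional space, and every limit point is an exact solution.

Theorem 3 applies to $D^+$, $D_s^+$ and $B^\pm\to3\pi$. Every partial-wave projection of $A$ is fixed up to eq. (7), including the scalar one that contains the σ and its background. Pole dominance can thus be tested without assuming the shape of a reference wave. The zero modes of ref. [13] remain in the splitting (5), but they affect neither $A$ nor its projections.

## 4 The Angle α

Let $A$ and $\bar A$ be the $B^0$ and $\bar B^0\to\pi^+\pi^-\pi^0$ amplitudes, with the mixing phase included in $\bar A$. We assume isospin symmetry, and we neglect electroweak penguins and the width difference. Isospin breaking and electroweak penguins are discussed in ref. [20]. The tagged time-dependent rates then measure

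$$|A|^2,\qquad|\bar A|^2,\qquad\mathrm{Im}(\bar AA^*) \tag{10}$$

at each point of the plot.

We need the isospin relation of refs. [1] in a form that does not refer to the ρ. CKM unitarity and the CP invariance of the strong interactions give

$$A=e^{i\gamma}\mathcal T+e^{-i\beta}\mathcal P,\qquad \bar A(s,t,u)=-e^{-2i\beta}\big[e^{-i\gamma}\mathcal T+e^{i\beta}\mathcal P\big](t,s,u),$$

where the minus sign is the parity of three pions with zero total angular momentum.

The penguin $\mathcal P$ has $\Delta I=1/2$, so it produces only $I=0$ and $I=1$. For $\pi^+\pi^-\pi^0$, the $I=0$ amplitude is totally antisymmetric and the $I=1$ amplitude is symmetric under $s\leftrightarrow t$ [21]. Both are annihilated by

$$Q[A]=A(s,t,u)-A(t,s,u)-A(u,s,t)+A(s,u,t).$$

Interchanging the first two arguments of $A$ reverses the sign of $Q$. Since $\alpha=\pi-\beta-\gamma$, we find

$$Q[\bar A]=e^{2i\alpha}\,Q[A]. \tag{11}$$

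This relation involves only total amplitudes. It is therefore insensitive to zero modes, and also to the helicity conventions whose mismatch was pointed out in ref. [22].

Fix any pair $(A_0,\bar A_0)$ of the form (5) that obeys eq. (11). Add backgrounds $(b,\bar b)$ of the type (6), subject only to the same linear relation, and call the result $(A,\bar A)$.

**Theorem 4.** *For almost every such background, the only pairs of the form (5) that reproduce the data (10) over the plot are*

$$e^{i\phi}(A,\bar A)\qquad\text{and}\qquad e^{i\phi}(A^*,-\bar A^*). \tag{12}$$

*Through eq. (11) they give α and $\pi/2-\alpha$, respectively, modulo π.*

*Proof.* The space of allowed backgrounds contains all pairs $(b,e^{2i\alpha}b)$, so it projects onto each factor. Theorem 3 therefore applies to both amplitudes for almost every background. Any competitor has $A'=MA$ and $\bar A'=\bar M\bar A$, with $M,\bar M\in O(2)$.

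In terms of real vectors, $\mathrm{Im}(\bar AA^*)=\det(A,\bar A)$. Equality of this observable means that, at every point,

$$\det(A,U\bar A)=0,\qquad U=(\det M)\,M^{-1}\bar M-1 .$$

The backgrounds in $H_0$ and $\bar H_0$ are annihilated by $Q$, so they are unconstrained. With them, $A$ and $\bar A$ can be given arbitrary values at four points of distinct $u$. For almost every background, the four tensors $A\otimes\bar A$ at these points span $\mathbb R^2\otimes\mathbb R^2$. Hence $U=0$ and $\bar M=(\det M)M$, which is eq. (12).

Finally, a background in $H_1$ changes $Q[A]$ at points with $s=u\ne t$. So $Q[A]\not\equiv0$ for almost every background, and eq. (11) gives $e^{2i\alpha}$ for the first pair and $-e^{-2i\alpha}$ for the second. ∎

In the second solution every resonance phase runs backwards, so causality excludes it. The only property of the ρ line shape needed to obtain α modulo π is that its phase increases.

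Theorems 3 and 4 have three limitations. They need some bound $L$ on the spins, since otherwise any phase function $e^{i\phi(s,t)}$ is allowed. They hold for almost all amplitudes, so they do not certify one specified model. They also give no estimate of the number of events required, and we have not tried to minimize the size of the patches.

In summary, the failure of σ pole dominance in scattering already follows from unitarity and the pole position. In decays, Watson's theorem and the absence of the Adler zero leave the size of the background open. The Dalitz plot itself generically fixes the full amplitude, and with it α, however large the background turns out to be.
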